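\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbf{K}\,}
\newcommand{\Kh}{\hat{\mathbf{K}}\,}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Head}{\mathit{Head}}
\newcommand{\Body}{\mathit{Body}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Sig}[1]{\Sigma^{\mathrm p}_{#1}}

\title{Founded World Views of Arbitrary Epistemic Theories:\\
Characterisation, Translation and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

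\begin{document}
\maketitle

\begin{abstract}
\noindent
Gelfond's 1991 semantics for epistemic specifications (G91) admits world views in which a belief is its own justification. Cabalar, Fandinno and Fari\~nas del Cerro introduced Founded Autoepistemic Equilibrium Logic (FAEEL) and proved that, on programs, it selects the G91 world views that are founded. Their theorem is limited to the syntax of programs, and it leaves foundedness as a test to be run outside G91. We remove both limitations. First, we define self-supported sets of modal subformulas and use them to extend the theorem to all theories, including those with a primitive possibility operator. Second, we show that G91 can run the test itself: a program of size $n$ can be translated into a program of size $O(n\log n)$ whose G91 world views correspond one to one to the FAEEL world views of the original. A polynomial translation exists for a wider class of theories, which we call separated. None exists for all theories unless the polynomial hierarchy collapses, because the existence of a FAEEL world view, which is $\Sig3$-complete for programs, turns out to be $\Sig4$-complete in general. Adding rules $\K a\leftarrow a$ to programs already causes this jump.
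\end{abstract}

\section{Introduction}

\emph{Epistemic specifications}~\cite{G91} are logic programs that can consult their own collection of stable models, called a \emph{world view}. They do so through subjective literals such as $\K p$, which holds when $p$ belongs to every member of the collection. Under the original semantics (G91), this may result in circular reasoning. Consider the program
\begin{equation}\label{f:run}
c\leftarrow\neg\neg c \qquad\qquad p\leftarrow c \qquad\qquad p\leftarrow \K p
\end{equation}
whose first rule is a free choice of $c$. Besides the expected $[\emptyset,\{c,p\}]$, it has the G91 world view $[\{p\},\{c,p\}]$. In the latter, $p$ holds in the absence of $c$ only because $\K p$ has been assumed.

Cabalar, Fandinno and Fari\~nas del Cerro~\cite{CFF19,CFF20} made this objection precise with an epistemic version of unfounded sets. They also defined \emph{Founded Autoepistemic Equilibrium Logic} (FAEEL), which applies to all modal theories. Their main theorem says that the FAEEL world views of a \emph{program} are its founded G91 world views. The closest later work is by Fandinno~\cite{F19}. He showed that the FAEEL world views of any theory are the G91 world views that satisfy a minimality condition among modal here-and-there models, and that the two semantics agree on epistemically tight programs.

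Both characterisations filter the G91 world views by quantifying over sets of pairs of interpretations, and such a set may be exponentially larger than the theory. Neither says what the filter costs, or whether it can be expressed in G91. The second question matters in practice, since G91 is the semantics of the solver \texttt{eclingo}~\cite{eclingo}. The semantics G11~\cite{G11} and K15~\cite{K15} have linear reductions to G91~\cite{FFG22}, whereas FAEEL is still described in recent work on solving as a selection among G91 world views~\cite{FL25}.

Our first contribution is a definition of foundedness for arbitrary theories. Its basic object is a \emph{self-supported set} of modal subformulas of the theory. We prove that the theorem of~\cite{CFF19} then holds without any syntactic restriction. It also holds in the presence of a primitive possibility operator; the treatment of possibility was left aside in~\cite{CFF19}. This step builds on Fandinno's result.

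Our main contribution uses self-supported sets to answer the two questions above. For programs, the filter can be eliminated: we give a quasi-linear translation under which \emph{all} G91 world views of the output correspond to FAEEL world views of the input, bijectively. For arbitrary theories it cannot be eliminated in polynomial time, unless the polynomial hierarchy collapses: FAEEL is complete for its fourth level, one above G91. To the best of our knowledge, neither a polynomial translation of FAEEL into G91 nor this difference in complexity was known.

Section~\ref{sec:back} fixes the two semantics, and Section~\ref{sec:prog} recalls foundedness for programs. Section~\ref{sec:found} extends it to all theories. Section~\ref{sec:trans} presents the translation, the complexity results and the Main Theorem, and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\section{Background}\label{sec:back}

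Formulas are built from an infinite set of atoms by the grammar
\[
\varphi ::= \bot \mid a \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \varphi\to\varphi \mid \K\varphi \mid \Kh\varphi .
\]
We write $\psi\leftarrow\varphi$ for $\varphi\to\psi$, $\neg\varphi$ for the \emph{negation} $\varphi\to\bot$, and $\top$ for $\neg\bot$. A \emph{theory} is a possibly infinite set of formulas. The \emph{size} of a finite theory is its number of occurrences of atoms and operators. Formulas $\K\psi$ and $\Kh\psi$ are called \emph{modal}. A formula is \emph{objective} if it has no modal subformula, and \emph{subjective} if every occurrence of an atom lies inside a modal subformula. The possibility operator $\hat{\mathbf K}$ is taken from~\cite{FHS15,Su25}. On theories without it, the semantics below are those of~\cite{CFF19}.

An \emph{HT-interpretation} is a pair $\tup{H,T}$ of sets of atoms with $H\subseteq T$. It is \emph{total} if $H=T$, and we then identify it with $T$. A \emph{belief view} $\V$ is a non-empty set of HT-interpretations, and it is total if all of them are. We put $\V^t=\{T\mid\tup{H,T}\in\V\}$, and reserve the letter $\W$ for total views. Satisfaction of a formula by $(\V,H,T)$, abbreviated $(\V,T)$ when $H=T$, treats $\bot,\wedge,\vee$ as usual and has the following further clauses:
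\begin{itemize}
\item $(\V,H,T)\models a$ iff $a\in H$;
\item $(\V,H,T)\models\varphi\to\psi$ iff each of $(\V,H,T)$ and $(\V^t,T)$ satisfies $\psi$ if it satisfies $\varphi$;
\item $(\V,H,T)\models\K\psi$ iff $(\V,H',T')\models\psi$ for all $\tup{H',T'}\in\V$;
\item $(\V,H,T)\models\Kh\psi$ iff $(\V,H',T')\models\psi$ for some $\tup{H',T'}\in\V$.
\end{itemize}
At $(\W,T)$, all connectives are classical. For a modal formula $\mu$ we just write $\V\models\mu$, and for an objective formula $\varphi$ we write $\tup{H,T}\models\varphi$. An immediate induction gives \emph{persistence}: $(\V,H,T)\models\varphi$ implies $(\V^t,T)\models\varphi$. Hence a negation holds at $(\V,H,T)$ iff it holds at $(\V^t,T)$.

A set $T$ is a \emph{stable model} of an objective theory $\Gamma$ if $T$ is the one and only $H\subseteq T$ with $\tup{H,T}\models\Gamma$~\cite{Pearce}. The set of stable models is $\SM[\Gamma]$. The \emph{reduct} $\Gamma^\W$ of a theory replaces each maximal modal subformula $\mu$ with $\top$ if $\W\models\mu$, and with $\bot$ otherwise. Again by induction,
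\begin{equation}\label{f:red}
(\W,H,T)\models\varphi \quad\text{iff}\quad \tup{H,T}\models\varphi^\W .
\end{equation}
A \emph{G91 world view} of $\Gamma$ is a total belief view $\W$ with $\W=\SM[\Gamma^\W]$.

A view $\V$ is an \emph{epistemic model} of $\Gamma$ if $(\V,H,T)\models\Gamma$ for all $\tup{H,T}\in\V$. By~\eqref{f:red}, every G91 world view is one. A \emph{belief model} is a triple $(\V,H,T)$ that satisfies $\Gamma$ and in which $\V$ is an epistemic model. A total belief model $(\W,T)$ is \emph{in equilibrium} if it is the only belief model $(\V,H,T)$ with $\V^t=\W$. (These triples are exactly the ones below $(\W,T)$ in the order of~\cite{CFF19}.) The FAEEL world views, or \emph{equilibrium world views}, of $\Gamma$ are the total belief views such that
\[
\W=\{\,T\mid(\W,T)\text{ is a belief model of $\Gamma$ in equilibrium}\,\}.
\]

\section{Foundedness for epistemic programs}\label{sec:prog}

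An \emph{objective literal} $l$ has the form $a$, $\neg a$ or $\neg\neg a$, and a \emph{subjective literal} has the form $\K l$, $\neg\K l$ or $\neg\neg\K l$. A \emph{program} is a set of rules $r$ of the form $\Head(r)\leftarrow\Body(r)$. Here the head is a disjunction of atoms, also treated as a set, and the body is a conjunction of literals. An empty head is $\bot$ and an empty body is $\top$. By $\Body^+_{ob}(r)$ and $\Body^+_{sub}(r)$ we denote the sets of atoms $a$ such that $a$, respectively $\K a$, is a conjunct of the body.

Given $\W$ and sets of atoms $X,I,Y$, say that $r$ \emph{justifies $\tup{X,I}$ without $Y$} if $\Head(r)\cap X\neq\emptyset$ and
\begin{itemize}
\item[(J1)] $(\W,I)\models\Body(r)$;
\item[(J2)] $\Body^+_{ob}(r)\cap X=\emptyset$;
\item[(J3)] $(\Head(r)\setminus X)\cap I=\emptyset$;
\item[(J4)] $\Body^+_{sub}(r)\cap Y=\emptyset$.
\end{itemize}

\begin{definition}[Unfounded set, after~\cite{CFF19}]\label{def:old}
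An \emph{unfounded set} of $\W$ for a program $\Pi$ is a non-empty set $\mathbb S$ of pairs $\tup{X,I}$, each with $I\in\W$ and $X\cap I\ne\emptyset$, such that no rule of $\Pi$ justifies a member of $\mathbb S$ without $\bigcup\{X\mid\tup{X,I}\in\mathbb S\}$.
\end{definition}

The main theorem of~\cite{CFF19} states that the equilibrium world views of a program are its G91 world views that have no unfounded set. The next example shows that more is needed beyond programs.

\begin{example}\label{ex:run}
For program~\eqref{f:run}, the view $\W=[\{p\},\{c,p\}]$ has the unfounded set $\{\tup{\{p\},\{p\}}\}$. This set never mentions the member $\{c,p\}$. Now add the formula $\K p\leftarrow p$. At $\{p\}$, it only adds one more circular argument. At $\{c,p\}$, however, $p$ is derived from $c$, and so $\K p$ is derived as well. This in turn justifies $p$ at $\{p\}$. A test for arbitrary theories must therefore take every member of the view into account.
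\end{example}

\section{Founded world views of arbitrary theories}\label{sec:found}

We ask which \emph{beliefs} can be withdrawn together. Beliefs that occur only under negation play no role in this. Accordingly, the \emph{active} formulas of $\Gamma$ form the least set that includes $\Gamma$ and contains the immediate subformulas of each of its members that is not a negation. We write $\Act(\Gamma)$ for the set of active modal formulas, and
\[
B_\W=\{\mu\in\Act(\Gamma)\mid\W\models\mu\}.
\]
Given a set $X$ of atoms and a set $U$ of modal formulas, define $\varphi[X,U]$ as follows:
\begin{itemize}
\item if $\varphi$ is an atom or a modal formula, $\varphi[X,U]$ is $\bot$ when $\varphi\in X\cup U$, and $\varphi$ otherwise;
\item if $\varphi$ is $\bot$ or a negation, $\varphi[X,U]=\varphi$;
\item $(\varphi\circ\psi)[X,U]=\varphi[X,U]\circ\psi[X,U]$ for $\circ\in\{\wedge,\vee\}$;
\item $(\varphi\to\psi)[X,U]=(\varphi[X,U]\to\psi[X,U])\wedge(\varphi\to\psi)$ for $\psi\ne\bot$.
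\end{itemize}
This adapts the formula NES, with which Ferraris, Lee and Lifschitz~\cite{FLL06} extended unfounded sets to objective theories. A \emph{pair} of $\W$ is any $\tup{X,I}$ with $X\subseteq I\in\W$. We say that $\varphi$ \emph{$U$-survives} in that pair if $(\W,I)\models\varphi[X,U]$. Informally, $\varphi$ still holds at $I$ after the atoms $X$ and the beliefs $U$ have been withdrawn.

\begin{definition}[Self-supported set]\label{def:self}
Let $\W$ be a G91 world view of $\Gamma$ and $U\subseteq B_\W$. A pair of $\W$ is \emph{$U$-admissible} if, in that pair,
\begin{itemize}
\item[(A1)] every formula of $\Gamma$ $U$-survives;
\item[(A2)] $\psi$ $U$-survives whenever $\K\psi\in B_\W\setminus U$;
\item[(A3)] $\psi$ does not $U$-survive whenever $\Kh\psi\in U$.
\end{itemize}
The set $U$ is \emph{self-supported} if it is non-empty and
\begin{itemize}
\item[(S1)] for each $\K\psi\in U$, $\psi$ fails to $U$-survive in some $U$-admissible pair;
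\item[(S2)] for each $\Kh\psi\in B_\W\setminus U$, $\psi$ $U$-survives in some $U$-admissible pair;
\item[(S3)] each $I\in\W$ is the second component of some $U$-admissible pair.
\end{itemize}
We call $\W$ \emph{founded} if it has no self-supported set.
\end{definition}

\begin{example}[Example~\ref{ex:run} continued]
Take $U=\{\K p\}$. For program~\eqref{f:run}, the admissible pairs are $\tup{\emptyset,\{c,p\}}$, $\tup{\emptyset,\{p\}}$ and $\tup{\{p\},\{p\}}$, so $U$ is self-supported. Once $\K p\leftarrow p$ is added, $\W$ is still a G91 world view, but only the last pair remains admissible. Condition (S1) holds while (S3) fails, and $\W$ is now founded.
\end{example}

\begin{example}
Each of $a\leftarrow\Kh a$ and $a\leftarrow\neg\K\neg a$ has the G91 world views $[\emptyset]$ and $[\{a\}]$. For the first formula, $\{\Kh a\}$ is a self-supported set of $[\{a\}]$, as witnessed by $\tup{\{a\},\{a\}}$. The second has no active modal formula, so both of its views are founded.
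\end{example}

\begin{theorem}\label{thm:char}
The equilibrium world views of any theory are exactly its founded G91 world views.
\end{theorem}

Conditions (S1) and (S2) require one witness per modal formula, while (S3) requires one per member of $\W$. There is a large class of theories for which (S3) is automatic. Call a formula \emph{objective-headed} if each occurrence of a modal operator in it lies in the antecedent of some implication.

\begin{definition}[Separated theory]
A theory $\Gamma$ is \emph{separated} if $\Act(\Gamma)$ contains no formula $\Kh\psi$, and every member of $\Gamma\cup\{\psi\mid\K\psi\in\Act(\Gamma)\}$ is subjective or objective-headed.
\end{definition}

Every program is separated. So is the theory $\{\K a\vee\K b,\ \K(\K a\to b)\to c\}$. The formulas $\K a\leftarrow a$ and $a\leftarrow\Kh a$ are not.

\begin{proposition}\label{prop:sep}
Let $\W$ be a G91 world view of a separated theory. A non-empty $U\subseteq B_\W$ is self-supported iff it satisfies {\rm(S1)}.
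\end{proposition}

For a program $\Pi$, let $P=\bigcup_{r\in\Pi}\Body^+_{sub}(r)$ and $P_\W=\{a\in P\mid\W\models\K a\}$. We write $\K Y$ for $\{\K a\mid a\in Y\}$. The next result shows that Theorem~\ref{thm:char} contains the theorem of~\cite{CFF19}, and that small unfounded sets suffice there.

\begin{proposition}\label{prop:old}
A G91 world view of a program has a self-supported set iff it has an unfounded set. In that case, it has an unfounded set with at most $|P|$ pairs. For each finite value $|P|\ge1$, this bound is attained.
\end{proposition}

For programs, the search for $U$ can even be replaced by a derivation, reminiscent of the iterative expansions of autoepistemic logic~\cite{MT89}. For $S\subseteq P_\W$, let
\[
D(S)=\{\,a\in P_\W\mid a\notin X\text{ for each pair $\tup{X,I}$ in which all rules $\K(P_\W\setminus S)$-survive}\,\}.
\]
These are the atoms that cannot be withdrawn from any member of $\W$, even if the only beliefs $\K b$ available are those with $b\in S$.

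\begin{proposition}\label{prop:lfp}
Let $\W$ be a G91 world view of a program. Then $D$ is monotone, and $\W$ is founded iff the least fixpoint of $D$ is $P_\W$.
\end{proposition}

\section{Translating FAEEL into G91}\label{sec:trans}

Let $\Gamma$ be a finite theory and $A$ its set of atoms. For a total view $\V$, put $\V|_A=\{T\cap A\mid T\in\V\}$. We say that a theory $\Delta$ \emph{represents} $\Gamma$ if $\V\mapsto\V|_A$ is a bijection from the G91 world views of $\Delta$ onto the equilibrium world views of $\Gamma$.

\begin{theorem}\label{thm:trans}
Every finite separated theory $\Gamma$ is represented by a theory $\tr(\Gamma)$ computable in polynomial time. If $\Gamma$ is a program of size $n$ and $k=|P|$, then $\tr(\Gamma)$ can be chosen to be a program of size $O(n+k\log(k+1))$, which has no disjunction if $\Gamma$ has none.
\end{theorem}

In the general construction, each stable model of $\tr(\Gamma)$ guesses a set $U$ together with witnesses for (S1), and a subjective constraint demands that no guess succeeds. For programs, the world view itself guesses the stage at which $D$ derives each atom, and its stable models verify the guess. The idea of writing such stages in binary, and making them unique, comes from Janhunen's translation of normal programs into clauses~\cite{J04}.

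Both constructions read the whole input. This is unavoidable, as it is for Gottlob's translation of default logic into autoepistemic logic~\cite{Got95}: even the rule $p\leftarrow\K p$ cannot be translated independently of its context.

\begin{proposition}\label{prop:mod}
There is no finite theory $\Delta$ with the following property: for every finite objective program $\Pi$ that shares no atom other than $p$ with $\Delta$, the theory $\Delta\cup\Pi$ has a G91 world view iff $\{p\leftarrow\K p\}\cup\Pi$ has an equilibrium world view.
\end{proposition}

It remains to see whether Theorem~\ref{thm:trans} extends to all theories. Truszczy\'nski~\cite[Theorems~1 and~2]{T11} proved that the existence of a G91 world view is $\Sig3$-complete for programs, and $\Sig2$-complete for programs without disjunction. FAEEL matches these bounds. Beyond separated theories, however, condition (S3) costs a full level of the hierarchy.

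\begin{theorem}\label{thm:compl}
Deciding whether a finite theory has an equilibrium world view is $\Sig4$-complete. It is already $\Sig4$-hard for programs extended with formulas $\K a\leftarrow a$, and for programs extended with formulas $a\leftarrow\Kh a$, where $a$ ranges over atoms. The problem is $\Sig3$-complete for separated theories and for programs, and $\Sig2$-complete for programs without disjunction.
\end{theorem}

The first hardness result stays within the language of~\cite{CFF19}. The second shows that the reading of Gelfond's operator $\mathbf M$ has computational consequences. With $\mathbf M$ in rule bodies, the problem is $\Sig3$-complete if $\mathbf M\,a$ abbreviates $\neg\K\neg a$, and $\Sig4$-complete if it means $\Kh a$. Table~\ref{tab} gives an overview, and we can now collect our results in one statement.

\begin{mtheorem}
\leavevmode
\begin{itemize}
\item[\rm(i)] For every theory, the equilibrium world views are the G91 world views with no self-supported set.
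\item[\rm(ii)] For every finite separated theory, they correspond bijectively, by restriction, to all the G91 world views of a theory computable in polynomial time. For a program of size $n$, this theory can be a program of size $O(n\log n)$.
\item[\rm(iii)] Unless $\Sig3=\Sig4$, no polynomial-time translation into G91 exists for programs extended with formulas $\K a\leftarrow a$, or for programs extended with formulas $a\leftarrow\Kh a$, even if it only has to preserve the existence of a world view.
\end{itemize}
\end{mtheorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|l|}
\hline
class of finite theories & G91 & FAEEL & translation into G91\\\hline
programs without disjunction & $\Sig2$ & $\Sig2$ & size $O(n\log n)$\\
programs & $\Sig3$ & $\Sig3$ & size $O(n\log n)$\\
separated theories & $\Sig3$ & $\Sig3$ & polynomial time\\\hline
programs with $\K a\leftarrow a$ & $\Sig3$ & $\Sig4$ & in all three cases,\\
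programs with $a\leftarrow\Kh a$ & $\Sig3$ & $\Sig4$ & none in polynomial time\\
all theories & $\Sig3$ & $\Sig4$ & unless $\Sig3=\Sig4$\\\hline
\end{tabular}
\caption{Classes for which world view existence is complete. The G91 column follows from the results and the method of~\cite{T11}.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

Self-supported sets extend the correspondence between FAEEL and founded G91 world views from programs to all theories, with both modal operators. They also determine the cost of foundedness. For programs, G91 can enforce it with a logarithmic overhead in size, so any G91 solver computes FAEEL world views after a preprocessing step. When a belief can be derived from an objective premise, or when possibility is primitive, foundedness raises the complexity by one level. We leave open whether programs admit a translation of linear size, and how the present one performs in practice.

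\appendix

\section{Proof of Theorem~\ref{thm:char}}

A \emph{weakening} of $\W$ is a non-total epistemic model $\V$ of $\Gamma$ with $\V^t=\W$. We first reduce the theorem to a statement on weakenings, and then match weakenings with self-supported sets. For theories without $\hat{\mathbf K}$, the first step is~\cite[Theorem~4]{F19}. We include a proof since our language is larger.

\begin{lemma}\label{lem:weak}
The equilibrium world views of $\Gamma$ are its G91 world views that have no weakening.
\end{lemma}

\begin{proof}
World views of either kind are epistemic models. Moreover, an equilibrium world view $\W$ has no weakening $\V$. Otherwise, any $\tup{H,T}\in\V$ would give a belief model $(\V,H,T)$ different from $(\W,T)$, although $T\in\W$.

It thus suffices to compare the two notions on a total epistemic model $\W$ with no weakening. By~\eqref{f:red}, the belief models $(\V,H,T)$ with $\V^t=\W$ are then those with $\V=\W$ and $\tup{H,T}\models\Gamma^\W$. So $(\W,T)$ is a belief model in equilibrium iff $T\in\SM[\Gamma^\W]$, and the two fixpoint equations coincide.
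\end{proof}

Fix a G91 world view $\W$ of $\Gamma$. Given $U\subseteq B_\W$ and a view $\V$ with $\V^t=\W$, say that $\V$ \emph{matches $U$ on} $\mu\in\Act(\Gamma)$ if $\V\models\mu$ is equivalent to $\mu\in B_\W\setminus U$.

\begin{lemma}\label{lem:eval}
Let $\varphi$ be active, and let $\V$ match $U$ on all members of $\Act(\Gamma)$ that are subformulas of $\varphi$. Then $\varphi$ $U$-survives in a pair $\tup{X,I}$ iff $(\V,I\setminus X,I)\models\varphi$.
\end{lemma}

\begin{proof}
By induction on $\varphi$. The case $\bot$ is trivial, and an atom survives iff it is in $I\setminus X$. An active modal formula survives iff it is in $B_\W\setminus U$, so this case is the hypothesis. For a negation, both sides say $(\W,I)\models\varphi$. In the other cases the immediate subformulas are active, and the induction hypothesis applies to them. This settles $\wedge$ and $\vee$. For an implication, the two conjuncts of $\varphi[X,U]$ express the two requirements of its satisfaction clause, at $(\V,I\setminus X,I)$ and at $(\W,I)$ respectively.
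\end{proof}

\begin{lemma}\label{lem:empty}
If all formulas of $\Gamma$ $\emptyset$-survive in a pair $\tup{X,I}$, then $X=\emptyset$.
\end{lemma}

\begin{proof}
The view $\W$ matches $\emptyset$ on all of $\Act(\Gamma)$. By Lemma~\ref{lem:eval} and~\eqref{f:red}, $\tup{I\setminus X,I}\models\Gamma^\W$. As $I\in\SM[\Gamma^\W]$, we get $X=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:weak}, we must show that $\W$ has a weakening iff it has a self-supported set.

Let $\V$ be a weakening, and put $U=\{\mu\in B_\W\mid\V\not\models\mu\}$. By persistence, $\V$ satisfies no member of $\Act(\Gamma)\setminus B_\W$. So $\V$ matches $U$ on all of $\Act(\Gamma)$, and Lemma~\ref{lem:eval} applies to every active formula. Consider the pairs $\tup{T\setminus H,T}$ with $\tup{H,T}\in\V$. They satisfy (A1) because $\V$ is an epistemic model. They satisfy (A2) because $\V\models\K\psi$ for $\K\psi\in B_\W\setminus U$, and (A3) because $\V\not\models\Kh\psi$ for $\Kh\psi\in U$. Hence they are all admissible. They include witnesses for (S1), since $\V\not\models\K\psi$ for $\K\psi\in U$, and for (S2), since $\V\models\Kh\psi$ for $\Kh\psi\in B_\W\setminus U$. Condition (S3) follows from $\V^t=\W$. Finally, $\V$ is not total, so one of these pairs has a non-empty first component, and Lemma~\ref{lem:empty} gives $U\neq\emptyset$.

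Conversely, let $U$ be self-supported, and put
\[
\V=\{\tup{I\setminus X,I}\mid\tup{X,I}\text{ is $U$-admissible}\}.
\]
By (S3), $\V$ is a belief view with $\V^t=\W$. We show that $\V$ matches $U$ on each $\mu\in\Act(\Gamma)$, by induction on the size of $\mu$. If $\mu\notin B_\W$, then $\V\not\models\mu$ by persistence. Otherwise, let $\psi$ be the argument of $\mu$. It is active, and Lemma~\ref{lem:eval} applies to it by the induction hypothesis. If $\mu=\K\psi$, then (A2) gives $\V\models\mu$ when $\mu\notin U$, and (S1) gives $\V\not\models\mu$ when $\mu\in U$. If $\mu=\Kh\psi$, the same two conclusions follow from (S2) and (A3). This completes the induction.

Now (A1) and Lemma~\ref{lem:eval} show that $\V$ is an epistemic model. The members of the non-empty set $U$ hold in $\W$ but not in $\V$. So $\V\neq\V^t$, and $\V$ is a weakening.
\end{proof}

\section{Proofs of Propositions~\ref{prop:sep}, \ref{prop:old} and~\ref{prop:lfp}}

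\begin{proof}[Proof of Proposition~\ref{prop:sep}]
By a trivial induction, a formula that survives in $\tup{X,I}$ holds at $(\W,I)$. We claim that, conversely, an objective-headed formula $\chi$ that holds at $(\W,I)$ survives in $\tup{\emptyset,I}$. Such formulas are generated by
\[
\chi::=\bot\mid a\mid\chi\wedge\chi\mid\chi\vee\chi\mid\varphi\to\chi
\]
with $\varphi$ arbitrary. The only case that is not immediate is an implication $\varphi\to\chi$ other than a negation. If it holds at $(\W,I)$ and $\varphi$ survives, then $\varphi$ holds there. So $\chi$ holds there too, and it survives by induction. This proves the claim.

Let $U\ne\emptyset$ satisfy (S1), so that some admissible pair exists. Conditions (A3) and (S2) are vacuous. For (S3), we show that $\tup{\emptyset,I}$ is admissible for every $I\in\W$. Let $\chi$ be a formula whose survival is required by (A1) or (A2). Then $\chi$ holds at $(\W,I)$. If $\chi$ is objective-headed, the claim applies. If $\chi$ is subjective, its survival does not depend on the pair, and it survives in the admissible pair that we already have.
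\end{proof}

The other two proofs use a description of survival for programs.

\begin{lemma}\label{lem:rules}
Let $\W$ be a G91 world view of a program and $Y\subseteq P_\W$.
\begin{itemize}
\item[\rm(a)] A rule $\K Y$-survives in a pair iff it does not justify that pair without $Y$.
\item[\rm(b)] $\K Y$ is self-supported iff $Y\ne\emptyset$ and, for each $a\in Y$, there is a pair $\tup{X,I}$ in which all rules $\K Y$-survive and such that $a\in X\cap P_\W\subseteq Y$.
\item[\rm(c)] Every self-supported set has the form $\K Y$ for some $Y\subseteq P_\W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every rule $r$ holds at $(\W,I)$. If its head is empty, $r$ is a negation, so it survives, and it justifies nothing. Otherwise, $r$ fails to survive iff its body survives and its head does not. The former means (J1), (J2) and (J4), and the latter means (J3). Since $r$ holds at $(\W,I)$, (J1) and (J3) imply $\Head(r)\cap X\neq\emptyset$.

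(b) and (c). The members of $B_\W$ outside $\K P_\W$ have the form $\K l$ with $l$ a negation, and then $l$ survives in every pair. They never violate (A2), and by (S1) they belong to no self-supported set. This gives (c). An atom of $P_\W$ survives in $\tup{X,I}$ iff it is not in $X$. Hence, for $U=\K Y$, (A2) says $X\cap P_\W\subseteq Y$, and (b) follows from Proposition~\ref{prop:sep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:old}]
Let $\K Y$ be self-supported. For each $a\in Y$, choose a pair $\tup{X_a,I_a}$ as in Lemma~\ref{lem:rules}(b). No rule justifies any of them without $Y$, and so none does without the larger set $\bigcup_{a\in Y}X_a$. As $a\in X_a\subseteq I_a$, these pairs form an unfounded set, and there are at most $|P|$ of them.

Conversely, let $\mathbb S$ be an unfounded set, $Y'$ the union of its first components, and $Y=Y'\cap P_\W$. Take $\tup{X,I}\in\mathbb S$. A rule $r$ satisfying (J1) has $\Body^+_{ob}(r)\subseteq I$ and $\Body^+_{sub}(r)\subseteq P_\W$. So, if $r$ justified $\tup{X\cap I,I}$ without $Y$, it would justify $\tup{X,I}$ without $Y'$. Hence all rules $\K Y$-survive in $\tup{X\cap I,I}$. Since $X\cap I\ne\emptyset$, Lemma~\ref{lem:empty} gives $Y\neq\emptyset$. Since $P_\W\subseteq I$, the union of the sets $X\cap I\cap P_\W$ over $\mathbb S$ is $Y$. By Lemma~\ref{lem:rules}(b), $\K Y$ is self-supported.

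To see that the bound is attained, take $k\geq1$ and the rules
\[
c_1\vee\dots\vee c_k,\qquad a_j\leftarrow c_i\ \ (i\neq j),\qquad a_i\leftarrow\K a_j\ \ (\text{all } i,j),
\]
with indices in $\{1,\dots,k\}$. The sets $I_i=\{c_i,a_1,\dots,a_k\}$ form a G91 world view, and the pairs $\tup{\{a_i\},I_i}$ form an unfounded set. Now let $\tup{X,I_i}$ belong to any unfounded set. The first rule forces $c_i\notin X$, and the second group then forces $X\cap I_i=\{a_i\}$. By the third group, every $a_j$ lies in the first component of some pair of the set. As $a_j$ belongs to all of $I_1,\dots,I_k$, the second component of that pair must be $I_j$. So $k=|P|$ pairs are needed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lfp}]
When $S$ grows, $P_\W\setminus S$ shrinks. By Lemma~\ref{lem:rules}(a), so does the set of pairs in which all rules survive. Hence $D$ is monotone. Its least fixpoint $L$ is contained in every $S$ with $D(S)\subseteq S$.

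If $\K Y$ is self-supported, Lemma~\ref{lem:rules}(b) gives $D(P_\W\setminus Y)\subseteq P_\W\setminus Y$, and so $L\neq P_\W$. Conversely, suppose that $Y=P_\W\setminus L$ is non-empty. Each $a\in Y$ lies outside $D(L)$, so $a\in X$ for some pair $\tup{X,I}$ in which all rules $\K Y$-survive. This $X$ is disjoint from $D(L)=L$, that is, $X\cap P_\W\subseteq Y$. By Lemma~\ref{lem:rules}(b), $\K Y$ is self-supported.
\end{proof}

\section{Proof of Theorem~\ref{thm:trans}}

Both translations are instances of one construction. Its use of several copies of a theory follows the manifold programs of~\cite{FW11}.

Let $\Gamma$ be a finite theory with atoms $A$, and let $d\geq1$. A \emph{test} is a Boolean circuit $C$ over $\bot,\neg,\wedge$ with output gates $\bad,\ok_1,\dots,\ok_q$, where $q\ge0$. Its inputs are a truth value for each modal subformula of $\Gamma$, sets $I_1,\dots,I_d\subseteq A$, and two bit strings $\rho$ and $\sigma$. We count inputs in the size $|C|$. We say that $(\W,\rho)$ \emph{passes} $C$ if, when the modal subformulas take their values in $\W$,
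\begin{itemize}
\item $\bad$ is false for all $I_1,\dots,I_d\in\W$ and all $\sigma$, and
\item for each $j$, $\ok_j$ is true for some $I_1,\dots,I_d\in\W$ and some $\sigma$.
\end{itemize}

\begin{lemma}\label{lem:test}
From $\Gamma$ and $C$ one can compute in polynomial time a theory $\Gamma_C$ whose G91 world views $\V$ are in bijection with the pairs $(\W,\rho)$ such that $\W$ is a G91 world view of $\Gamma$ and $(\W,\rho)$ passes $C$. The bijection satisfies $\W=\V|_A$. If $\Gamma$ is a program of size $n$, then $\Gamma_C$ is a program of size $O(dn+|C|)$, with no disjunction if $\Gamma$ has none.
\end{lemma}

\begin{proof}
For $a\in A$, let $a^1=a$ and let $a^2,\dots,a^d$ be fresh atoms. The atom $a^i$ stands for the input ``$a\in I_i$''. All other inputs and gates are also regarded as fresh atoms. The theory $\Gamma_C$ consists of:
\begin{itemize}
\item[(a)] for each $i\le d$, the copy of $\Gamma$ in which every occurrence of an atom $a$ \emph{outside} modal subformulas is replaced by $a^i$;
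\item[(b)] $b\leftarrow\neg\K b'$ and $b'\leftarrow\neg\K b$ for each bit $b$ of $\rho$, with $b'$ fresh;
\item[(c)] $s\leftarrow\neg\neg s$ for each bit $s$ of $\sigma$;
\item[(d)] $g_\mu\leftarrow\mu$ for the input $g_\mu$ of each modal subformula $\mu$, and $g\leftarrow g_1\wedge g_2$ or $g\leftarrow\neg g_1$ for each gate $g$ of the corresponding type;
\item[(e)] $\bot\leftarrow\neg\K\neg\bad$, and $\bot\leftarrow\K\neg\ok_j$ for each $j$.
\end{itemize}
The syntactic claims are clear.

We use two standard facts on objective theories (see~\cite{Fer05}). First, the stable models of a union of theories with disjoint sets of atoms are the unions of one stable model of each. Second, if an atom $g$ occurs neither in a theory nor in $\varphi$, then adding $g\leftarrow\varphi$ just adds $g$ to those stable models that satisfy $\varphi$.

Let $\V$ be a total view and $\W=\V|_A$. Modal subformulas of $\Gamma$ have the same value in $\V$ and in $\W$. So the reduct of (a) with respect to $\V$ consists of $d$ disjoint copies of $\Gamma^\W$. The reduct of (b) has a single stable model $J$, which contains $b$ iff $\V\not\models\K b'$, and $b'$ iff $\V\not\models\K b$. Add the rules of (d) in topological order. By the two facts, the reduct of (a)--(d) has exactly one stable model for each choice of $I_1,\dots,I_d\in\SM[\Gamma^\W]$ and $\sigma$, and no others. It consists of the copies of the $I_i$, the set $J$, the true bits of $\sigma$, and the modal inputs and gates that evaluate to true. The reduct of (e) is trivially true if $\V$ satisfies (e), and inconsistent otherwise.

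When $J$ contains exactly one of $b,b'$ for each bit, it encodes a string $\rho$. We then denote the set of stable models just described by $\V(\W,\rho)$. Note that $\V(\W,\rho)|_A=\SM[\Gamma^\W]$.

Suppose that $\V$ is a G91 world view of $\Gamma_C$. Being non-empty, it satisfies (e). Also, $b\in J$ iff $\V\models\K b$ iff $b'\notin J$. So $J$ encodes some $\rho$, and $\V=\V(\W,\rho)$. Restricting to $A$ gives $\W=\SM[\Gamma^\W]$, and (e) then says that $(\W,\rho)$ passes $C$.

Conversely, let $\W$ be a G91 world view of $\Gamma$ such that $(\W,\rho)$ passes $C$, and put $\V=\V(\W,\rho)$. Then $\V$ is non-empty and $\V|_A=\W$. It satisfies $\K b$ exactly for the true bits of $\rho$, and $\K b'$ exactly for the false ones. It also satisfies (e). Hence $\SM[\Gamma_C^{\V}]=\V(\W,\rho)=\V$. The two maps are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
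Given $I$, $X$, $U$ and the values of the modal subformulas, the truth values of $\varphi$ and of $\varphi[X,U]$ can be computed bottom-up, for all subformulas $\varphi$ of $\Gamma$, with a constant number of gates per subformula.

\smallskip\noindent\emph{Separated theories.}
Let $d=|\Act(\Gamma)|$. If $d=0$, every G91 world view is founded, and we take $\tr(\Gamma)=\Gamma$. Otherwise, let $\rho$ be empty, let $q=0$, and let $\sigma$ encode $U\subseteq\Act(\Gamma)$ and $X_1,\dots,X_d\subseteq A$. Let $\bad$ express that:
\begin{itemize}
\item $\emptyset\ne U\subseteq B_\W$;
\item for each $i$, $X_i\subseteq I_i$ and $\tup{X_i,I_i}$ is $U$-admissible;
\item for each $\K\psi\in U$, $\psi$ fails to $U$-survive in some $\tup{X_i,I_i}$.
\end{itemize}
This test $C$ can be built in polynomial time. Condition (S1) needs at most $d$ witnesses, and witnesses may be repeated. So, by Proposition~\ref{prop:sep}, a G91 world view passes $C$ iff it is founded. By Lemma~\ref{lem:test} and Theorem~\ref{thm:char}, $\Gamma_C$ represents $\Gamma$.

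\smallskip\noindent\emph{Programs.}
If $k=0$, we can take $\tr(\Gamma)=\Gamma$ by Lemma~\ref{lem:rules}(c). Otherwise, put $m=\lceil\log_2(k+1)\rceil$ and $N=2^m$. Read a string $\rho$ of $km$ bits as a function $P\to\{0,\dots,N-1\}$. For a G91 world view $\W$, let $S_\ell=\{a\in P_\W\mid\rho(a)<\ell\}$. Call $\rho$ \emph{correct} if
\begin{itemize}
\item[(R1)] $S_{\ell+1}\subseteq D(S_\ell)$ for all $0\le\ell<N$, and
\item[(R2)] every $a\in P$ with $\rho(a)>0$ belongs to $P_\W\setminus D(S_{\rho(a)-1})$.
\end{itemize}

We claim that there is exactly one correct $\rho$ if $\W$ is founded, and none otherwise. Let $\rho$ be correct and $\ell<N$. If $a\in P_\W\setminus S_{\ell+1}$, then $\rho(a)-1\ge\ell$, so (R2) and monotonicity give $a\notin D(S_\ell)$. Together with (R1), this yields $S_{\ell+1}=D(S_\ell)$. Since $S_0=\emptyset$, we get $S_\ell=D^\ell(\emptyset)$ for all $\ell\le N$. Since $S_N=P_\W$, the view is founded by Proposition~\ref{prop:lfp}. Moreover, the sets $S_\ell$ determine $\rho$ on $P_\W$, and (R2) forces $\rho=0$ elsewhere.

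Conversely, if $\W$ is founded, the increasing chain $D^\ell(\emptyset)$ reaches $P_\W$ within $k$ steps. For $a\in P_\W$, let $\rho(a)$ be the least $\ell$ with $a\in D^{\ell+1}(\emptyset)$, and let $\rho=0$ elsewhere. Then $S_\ell=D^\ell(\emptyset)$, and (R1) and (R2) hold. This proves the claim.

Now take $d=1$, write $I$ for $I_1$, and let $\sigma$ encode a set $X\subseteq A$ and an $m$-bit number $\ell$. Let the gate $e$ express that $X\subseteq I$ and that all rules $\K(P_\W\setminus S_\ell)$-survive in $\tup{X,I}$. For $a\in P$, let $e_a$ be the conjunction of $e$, $a\in P_\W$ and $a\in X$. By the definition of $D$, for fixed $\ell$, the gate $e_a$ is true for some $I\in\W$ and some $X$ iff $a\in P_\W\setminus D(S_\ell)$. Define the outputs
\[
\bad=\bigvee_{a\in P}\bigl(e_a\wedge\rho(a)\le\ell\bigr),
\qquad
\ok_a=\bigl(\rho(a)=0\bigr)\vee\bigl(e_a\wedge\rho(a)=\ell+1\bigr)\quad(a\in P).
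\]
Then $\bad$ is always false iff (R1) holds, and every $\ok_a$ is sometimes true iff (R2) holds. So $(\W,\rho)$ passes this test $C$ iff $\rho$ is correct. By the claim, Lemma~\ref{lem:test} and Theorem~\ref{thm:char}, $\Gamma_C$ represents $\Gamma$.

Each $a\in P$ requires the four comparisons $\rho(a)<\ell$, $\rho(a)\le\ell$, $\rho(a)=0$ and $\rho(a)=\ell+1$ (without overflow), which take $O(m)$ gates each. The rest of the circuit has size $O(n)$. So $\Gamma_C$ has size $O(n+km)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:mod}}

\begin{proof}
Suppose that $\Delta$ exists, and take an atom $c\neq p$ that does not occur in it. The program $\{p\leftarrow\K p,\ p\}$ has the founded G91 world view $[\{p\}]$. Hence $\Delta\cup\{p\}$ has a G91 world view $\W=\SM[\Delta^\W\cup\{p\}]$. Let
\[
\Pi=\{\,c\leftarrow\neg\neg c,\quad p\leftarrow c,\quad\bot\leftarrow\neg p\,\}.
\]
Because of the constraint, every G91 world view of $\{p\leftarrow\K p\}\cup\Pi$ satisfies $\K p$, and so equals $[\{p\},\{c,p\}]$. The pair $\tup{\{p\},\{p\}}$ shows that $\{\K p\}$ is self-supported. Thus this program has no equilibrium world view.

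However, $\Delta\cup\Pi$ has a G91 world view. Let $Z=\{T\in\SM[\Delta^\W]\mid p\in T\}$. A stable model remains stable when a fact true in it is added, so $Z\subseteq\W$. Put $\W'=\{T\cup\{c\}\mid T\in\W\}\cup Z$. Deleting $c$ from the members of $\W'$ gives $\W$, and therefore $\Delta^{\W'}=\Delta^\W$. If $c\in T$, then $\tup{H,T}\models\Pi$ iff $c,p\in H$. If $c\notin T$, then $\tup{H,T}\models\Pi$ iff $p\in T$. Hence the stable models of $\Delta^\W\cup\Pi$ that contain $c$ are the sets $T\cup\{c\}$ with $T\in\W$, and the others are the members of $Z$. So $\W'=\SM[(\Delta\cup\Pi)^{\W'}]$, a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{thm:compl} and the Main Theorem}

We start with the upper bounds. The first one is the argument of~\cite{T11}, applied to nested modal formulas.

\begin{lemma}\label{lem:upper}
For finite theories, the existence of a G91 world view is in $\Sig3$, and it is in $\Sig2$ for programs without disjunction. The existence of an equilibrium world view is in $\Sig4$.
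\end{lemma}

\begin{proof}
Guess a truth value $v(\mu)$ for every modal subformula $\mu$ of $\Gamma$. Let $\varphi^v$ result from replacing the maximal modal subformulas of $\varphi$ with their values, and let $\W_v=\SM[\Gamma^v]$. Check the following:
\begin{itemize}
\item $\W_v\neq\emptyset$;
\item $v(\K\psi)$ is true iff all $I\in\W_v$ satisfy $\psi^v$;
\item $v(\Kh\psi)$ is true iff some $I\in\W_v$ satisfies $\psi^v$.
\end{itemize}
If the checks succeed, induction on modal depth shows that $v$ gives the values of the modal subformulas in $\W_v$. So $\W_v$ is a G91 world view. Every G91 world view arises in this way, from its own values. Membership in $\W_v$ is in coNP, so each check is one query to a $\Sig2$ oracle. For programs without disjunction, membership is decidable in polynomial time, and an NP oracle suffices. This proves the first two bounds.

Given such a $v$, conditions (A1)--(A3) can be evaluated in polynomial time. The view $\W_v$ has a self-supported set iff there exist a non-empty $U\subseteq B_{\W_v}$ and at most $|\Act(\Gamma)|$ candidate pairs such that:
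\begin{itemize}
\item their second components are in $\W_v$, and they witness (S1) and (S2);
\item for every set $I$ of atoms of $\Gamma$, either $I\notin\W_v$ or some $X\subseteq I$ satisfies (A1)--(A3).
\end{itemize}
The first condition is in coNP. The second is in $\Pi^{\mathrm p}_2$, because both of its alternatives are in NP. So foundedness of $\W_v$ is decided by one query to a $\Sig3$ oracle, and Theorem~\ref{thm:char} gives the last bound.
\end{proof}

The lower bound applies the saturation technique of Eiter and Gottlob~\cite{EG95} to a whole world view at once.

\begin{lemma}\label{lem:hard}
The existence of an equilibrium world view is $\Sig4$-hard for each of the two extensions of programs in Theorem~\ref{thm:compl}.
\end{lemma}

\begin{proof}
Deciding the truth of $\Phi=\exists\vec x\,\forall\vec y\,\exists\vec z\,\forall\vec w\;\theta$, with $\theta$ in disjunctive normal form, is $\Sig4$-complete~\cite{W76}. For each variable $u$, take a new atom $u'$ that stands for its negation. An assignment is then a set that contains exactly one of $u,u'$ for each variable in its domain, and each term of $\theta$ is a conjunction of atoms. A full assignment satisfies $\theta$ iff it includes some term. We let $\alpha,\beta,\gamma,\delta$ range over the assignments to $\vec x,\vec y,\vec z,\vec w$, respectively. With one more atom $s$, put
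\[
Q=\{s\}\cup\{y,y'\mid y\in\vec y\},\qquad R=Q\cup\{w,w'\mid w\in\vec w\}.
\]
Consider the program
\begin{align}
&x\leftarrow\neg\K x'\qquad x'\leftarrow\neg\K x &&\text{for $x$ in $\vec x$},\label{h1}\\
&u\vee u' &&\text{for $u$ in $\vec y,\vec z,\vec w$},\label{h2}\\
&s\leftarrow t &&\text{for each term $t$ of $\theta$},\label{h3}\\
&a\leftarrow\K s &&\text{for } a\in R,\label{h4}\\
&\bot\leftarrow\neg\K s.\label{h5}
\end{align}
Let $\Gamma$ extend it either with $\{\K a\leftarrow a\mid a\in Q\}$ or with $\{a\leftarrow\Kh a\mid a\in Q\}$. The argument is the same in both cases.

\smallskip\noindent\emph{G91 world views.}
By~\eqref{h5}, a G91 world view satisfies $\K s$. By~\eqref{h4}, its reduct then has all atoms of $R$ as facts. The added formulas reduce to tautologies or to facts in $R$. By~\eqref{h1}, $x$ is in all members of the view if $\K x'$ fails, and in none otherwise, and symmetrically for $x'$. So exactly one of $x,x'$ is in all members, and the other is in none. The only remaining choices are those of~\eqref{h2} for $\vec z$. Hence the view is
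\[
\W_\alpha=\{\,\alpha\cup\gamma\cup R\mid\gamma\text{ an assignment to }\vec z\,\}
\]
for some $\alpha$. The same computation of the reduct shows that every $\W_\alpha$ is a G91 world view.

\smallskip\noindent\emph{Weakenings.}
Let $\V^t=\W_\alpha$, and call $H$ a \emph{here-set} if $\tup{H,T}\in\V$ for some $T$. As $\W_\alpha$ is an epistemic model, $\V$ is an epistemic model iff the following conditions hold:
\begin{itemize}
\item[(H1)] if $\tup{H,\alpha\cup\gamma\cup R}\in\V$, then $H$ includes $\alpha\cup\gamma$, some $\beta$ and some $\delta$;
\item[(H2)] every here-set that includes a term contains $s$;
\item[(H3)] if $s$ is in all here-sets, then all here-sets include $R$;
\item[(H4)] each atom of $Q$ is in all here-sets or in none.
\end{itemize}
Indeed, (H1) expresses \eqref{h1} and~\eqref{h2}, (H2) expresses~\eqref{h3}, and (H3) expresses~\eqref{h4}. Condition (H4) expresses either set of added formulas. The constraint~\eqref{h5} is a negation, so it depends only on $\V^t$.

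Suppose that $\V$ is a weakening. If $s$ were in some here-set, then (H4), (H3) and (H1) would make $\V$ total. So $s$ is in none, and by (H2) no here-set includes a term. By (H1), some here-set includes an assignment $\beta$, and by (H4) all here-sets include this same $\beta$. For each $\gamma$, since $\V^t=\W_\alpha$, there is some $\tup{H,\alpha\cup\gamma\cup R}\in\V$. This $H$ includes $\alpha\cup\beta\cup\gamma\cup\delta$ for some $\delta$, and so that assignment falsifies $\theta$. Thus $\alpha$ satisfies $\exists\vec y\,\forall\vec z\,\exists\vec w\,\neg\theta$.

Conversely, suppose that there are $\beta$ and, for each $\gamma$, an assignment $\delta_\gamma$ such that $\alpha\cup\beta\cup\gamma\cup\delta_\gamma$ falsifies $\theta$. Then
\[
\V=\{\,\tup{\alpha\cup\beta\cup\gamma\cup\delta_\gamma,\ \alpha\cup\gamma\cup R}\mid\gamma\text{ an assignment to }\vec z\,\}
\]
satisfies (H1)--(H4). It is not total, since no here-set contains $s$. So it is a weakening.

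By Lemma~\ref{lem:weak}, $\W_\alpha$ is an equilibrium world view iff $\alpha$ satisfies $\forall\vec y\,\exists\vec z\,\forall\vec w\,\theta$. Therefore $\Gamma$ has an equilibrium world view iff $\Phi$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
The claims about $\Sig4$ follow from Lemmas~\ref{lem:upper} and~\ref{lem:hard}. The other upper bounds follow from Theorem~\ref{thm:trans} and the G91 bounds in Lemma~\ref{lem:upper}.

For the remaining lower bounds, the reductions of~\cite[Theorems~1 and~2]{T11} produce programs in our sense. They show that the existence of a G91 world view is $\Sig2$-hard without disjunction and $\Sig3$-hard with it. Replace each body literal $\K l$ with $\neg\neg\K l$. Every reduct is unchanged up to equivalence, so the G91 world views are the same. The new program has no active modal formula. By Theorem~\ref{thm:char}, its equilibrium world views are therefore exactly its G91 world views.
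\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) is Theorem~\ref{thm:char}. Part (ii) is Theorem~\ref{thm:trans}, since $k\le n$. A translation as in (iii) would reduce a $\Sig4$-hard problem (Lemma~\ref{lem:hard}) in polynomial time to a problem in $\Sig3$ (Lemma~\ref{lem:upper}), which gives $\Sig3=\Sig4$.
\end{proof}

\end{document}
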